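# Davies' estimate and two-sided heat kernel bounds on a general Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp Davies estimate on every Ricci flow, with no curvature hypothesis. The squared distance is replaced by a space-time action. On closed manifolds we prove a pointwise version, which contains the Gaussian upper bounds of Bamler and Fang–Li. We also improve Perelman's lower bound for the heat kernel by a Nash entropy factor. Together these give two-sided bounds in terms of the reduced distance, without upper curvature bounds or noncollapsing. As a consequence, the reduced volume is uniformly comparable to the exponential of the pointed Nash entropy.

## 1. Introduction

Let $(M^n,g_r)_{r\in[s,t]}$ be a smooth Ricci flow on a connected manifold, with scalar curvature $R$, and put $\tau=t-s$. We write $d_r$, $B_r$ and $|\cdot|_r$ for distance, balls and volume at time $r$. Let $K(x,t;y,s)$ be the minimal heat kernel of $\partial_t-\Delta_{g_t}$.

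For closed $M$, define the probability measure $\nu_{x,t;s}$, its potential $f$, and the pointed Nash entropy by
$$d\nu_{x,t;s}=K(x,t;\cdot,s)\,dg_s=(4\pi\tau)^{-n/2}e^{-f}dg_s,\qquad \mathcal N_{x,t}(\tau)=\int f\,d\nu_{x,t;s}-\frac n2\le0 .$$
A point $(z,s)$ is an *$H_n$-center* of $(x,t)$ if $\int d_s^2(z,\cdot)\,d\nu_{x,t;s}\le H_n\tau$, where $H_n=(n-1)\pi^2/2+4$. Such points exist [Bam, §3]. Let $\ell(y)$ be Perelman's reduced distance from $(x,t)$ to $(y,s)$, and let $\ell_+=\max(\ell,0)$.

### Known results

**Integral bounds.** Zhu [Zhu, Theorem 1.2] extended Davies' estimate [Dav] to complete flows on $[0,T)$ with $\mathrm{Ric}\ge-\kappa$:
$$\int_{U_2}\!\int_{U_1}K\,dg_s(y)\,dg_t(x)\le e^{C(n)\kappa T}\exp\Big(-\frac{d_t^2(U_1,U_2)}{4e^{4\kappa T}\tau}\Big)|U_1|_s^{1/2}|U_2|_t^{1/2}.\tag{1.1}$$
He deduced pointwise bounds that also depend on $\int_0^T\sup|\mathrm{Ric}|$. Hallgren [Hal, Proposition 8.1] obtained an upper bound that depends instead on noncollapsing and the initial diameter.

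**General upper bounds.** On closed flows,
$$K(x,t;y,s)\le \frac{C_\varepsilon e^{-\mathcal N_{x,t}(\tau)}}{\tau^{n/2}}\exp\Big(-\frac{d_s^2(z,y)}{(4+\varepsilon)\tau}\Big),\tag{1.2}$$
where $(z,s)$ is an $H_n$-center and $C_\varepsilon$ depends on $n$, $\varepsilon$ and a lower bound for $\tau R$. This is due to Bamler [Bam, Theorem 7.2] with $8+\varepsilon$, and to Fang–Li [FL, §2] with $4+\varepsilon$. The underlying concentration inequality of Hein–Naber [HN], which also uses $d_s$, was sharpened by Koirala [Koi].

**General lower bounds.** Perelman [Per, Corollary 9.5] proved
$$K(x,t;y,s)\ge(4\pi\tau)^{-n/2}e^{-\ell(y)}.\tag{1.3}$$

The bounds (1.2) and (1.3) fail to match in two ways. The factor $e^{-\mathcal N}$, which can be arbitrarily large, is missing from (1.3). The exponents are also different quantities, and Bamler [Bam, §1.4] explains why no lower bound in terms of $d_s(z,y)$ should be expected. Two-sided bounds are known under further hypotheses, for example for noncollapsed flows with bounded scalar curvature [BZ] and for noncollapsing Kähler–Ricci flows [ZZ].

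### New results

All curves below are absolutely continuous. Define
$$L_0(U_1,U_2)=\inf_{\gamma(s)\in U_1,\ \gamma(t)\in U_2}\int_s^t\big(|\gamma'|_{g_r}^2+R(\gamma(r),r)\big)dr,$$
$$\lambda(r)=\inf\Big\{\int(4|\nabla\varphi|^2+R\varphi^2)\,dg_r:\ \varphi\in C_c^\infty(M),\ \int\varphi^2dg_r=1\Big\}.$$
These are Lott's action [Lot], up to normalization, and Perelman's $\lambda$-functional.

**Theorem 1.** *On any Ricci flow, complete or not, and for any relatively compact Borel sets $U_1,U_2$ of positive measure,*
$$\int_{U_2}\!\int_{U_1}K\,dg_s(y)\,dg_t(x)\le \exp\Big(-\frac14L_0(U_1,U_2)-\frac14\int_s^t\lambda\,dr\Big)|U_1|_s^{1/2}|U_2|_t^{1/2}.$$
*If $\mathrm{Ric}\ge-\kappa$ with $\kappa\ge0$, the exponential is at most*
$$\exp\Big(\frac{n\kappa\tau}2-\frac{d_t^2(U_1,U_2)}{4\tau_\kappa}\Big),\qquad \tau_\kappa:=\int_0^\tau e^{2\kappa r}dr\le\tau e^{2\kappa\tau}.$$

The right side is read as $+\infty$ if $L_0$ or $\int\lambda$ equals $-\infty$. The second statement already improves (1.1). The coefficient $1/4$ of $L_0$ is optimal on $\mathbb R^n$. Equality holds for $U_1=U_2=M$ on every closed flow with spatially constant $R$, since both sides then equal $|M|_t$.

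For the remaining results, **$M$ is closed and $R\ge-k/\tau$ on $M\times[s,t]$**, with $k\ge0$. This holds automatically with $k=n/2$ if the flow exists on $[s-\tau,t]$. Constants $C,c$ depend only on $n,k$, and $C_\varepsilon$ also depends on $\varepsilon$.

Fix $(x,t)$ and write $\mathcal N=\mathcal N_{x,t}$. For $0<\theta\le1$ put
$$\omega_\theta(r)=\min\Big\{1,\sqrt{\tfrac{t-r}{\theta\tau}}\Big\},\qquad L_\theta(y)=\inf_{\gamma(s)=y,\ \gamma(t)=x}\int_s^t\omega_\theta\,(|\gamma'|^2+R)\,dr .$$
Then $L_\theta\ge-k$ and $L_1=2\ell$.

**Theorem 2.** *For all $y\in M$ and $\varepsilon,\delta,\theta\in(0,1]$,*
$$K(x,t;y,s)\le\frac{C_\varepsilon(\delta\theta)^{-C_\varepsilon}}{\tau^{n/2}}\exp\Big(-\mathcal N(\tau)-\frac1{4+\varepsilon}\inf_{B_s(y,\delta\sqrt\tau)}L_\theta\Big),\tag{1.4}$$
$$K(x,t;y,s)\ge\frac{c}{\tau^{n/2}}\exp\Big(-\mathcal N\Big(\frac{\tau}{1+\ell_+(y)}\Big)-\ell(y)\Big).\tag{1.5}$$
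*In particular,*
$$\frac{c\,e^{-\ell(y)}}{(1+\ell_+(y))^{n/2}}\ \le\ \tau^{n/2}e^{\mathcal N(\tau)}K(x,t;y,s)\ \le\ C_\varepsilon\delta^{-C_\varepsilon}\exp\Big(-\frac1{2+\varepsilon}\inf_{B_s(y,\delta\sqrt\tau)}\ell\Big).\tag{1.6}$$

Since $\mathcal N\le0$, (1.5) contains (1.3) up to a constant. On collapsing flows it improves (1.3) by an unbounded factor. The next result shows that (1.4), with $\delta=1$ and $\theta$ small, contains (1.2). In particular the constant $4$ in (1.4) is optimal, as it is in (1.2) on flat tori.

**Proposition 3.** *If $(z,s)$ is an $H_n$-center of $(x,t)$, then*
$$L_\theta(y)\ge \frac{d_s^2(y,z)}{(1+\varepsilon)(1+\theta)\tau}-C_\varepsilon .$$

Thus every *$\ell$-center*, meaning a point with $\ell\le n/2$, lies within $C\sqrt\tau$ of every $H_n$-center. Chan–Ma–Zhang [CMZ, §1] remark that this was not known without an entropy bound.

**Corollary 4.**

(a) *The reduced volume $\mathcal V(\tau)=\int(4\pi\tau)^{-n/2}e^{-\ell}dg_s$ satisfies*
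$$e^{\mathcal N(\tau)}\le\mathcal V(\tau)\le Ce^{\mathcal N(\tau)}.$$

(b) *If $\mathrm{Ric}\ge-\kappa$, then*
$$K(x,t;y,s)\le\frac{C(n,\kappa\tau,\varepsilon)}{|B_t(x,\sqrt\tau)|_t}\exp\Big(-\frac{d_t^2(x,y)}{(4+\varepsilon)\tau_\kappa}\Big).$$

(c) *If $\varrho^2\le\tau$ and $|\mathrm{Ric}|\le\varrho^{-2}$ on $B_s(y,\varrho)\times[s,s+\varrho^2]$, the right side of (1.6) can be replaced by $C_\varepsilon(\tau/\varrho^2)^{C_\varepsilon}e^{-\ell(y)/(2+\varepsilon)}$.*

For ancient flows with an asymptotic shrinker, $\log\mathcal V$ and $\mathcal N$ were known to have the same limit as $\tau\to\infty$ [CMZ, Corollary 1.2]. Part (a) compares them at every scale. Part (b) needs neither the curvature integral of [Zhu] nor the noncollapsing and diameter bounds of [Hal].

We do not claim that the constant $2$ in (1.6) is optimal, or that the infimum over the small ball can be dropped with uniform constants.

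## 2. Proof of Theorem 1

We use Davies' weighted energy method, with a weight that satisfies a Hamilton–Jacobi inequality. Choose smooth connected domains $\Omega\Subset\Omega'\Subset M$ with $\overline{U_1\cup U_2}\subset\Omega$. If $M$ is closed, take both equal to $M$. Let $R_0=\sup_{\Omega'\times[s,t]}|R|$. For $j>0$ put
$$\phi(z,r)=\inf\Big\{j\,1_{M\setminus U_1}(\gamma(s))+\frac14\int_s^r(|\gamma'|^2+R)\ :\ \gamma:[s,r]\to\Omega',\ \gamma(r)=z\Big\}.$$
Using constant curves for the first inequality, we have
$$\phi(z,r)\le j1_{M\setminus U_1}(z)+R_0(r-s),\qquad \inf_{U_2}\phi(\cdot,t)\ge\min\{\tfrac14L_0(U_1,U_2),\ j-R_0\tau\}.\tag{2.1}$$

The function $\phi$ is locally Lipschitz on $\Omega'\times(s,t]$. Indeed, for $(z,r)$ in a compact subset, almost minimizing curves have bounded energy. They therefore spend a final time interval of fixed length in a coordinate ball about $z$. On that interval, reparametrize affinely and add an affine function in coordinates. This moves the endpoint to any nearby $(z',r')$ and changes the action by $O(|z-z'|+|r-r'|)$.

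At a point of differentiability, extending curves by a short arc with velocity $\xi$ gives $\partial_r\phi+\langle\nabla\phi,\xi\rangle\le\frac14(|\xi|^2+R)$. Taking $\xi=2\nabla\phi$ gives
$$\partial_r\phi+|\nabla\phi|^2\le R/4\quad\text{a.e.}$$

Let $u$ solve the Dirichlet heat equation on $\Omega$ with $u(\cdot,s)=1_{U_1}$, and let $W=e^\phi u$. For a.e. $r$, integration by parts gives
$$\begin{aligned}\frac d{dr}\int_\Omega W^2dg_r&=\int_\Omega\Big(-2|\nabla W|^2+\big(2|\nabla\phi|^2+2\partial_r\phi-R\big)W^2\Big)dg_r\\&\le-\frac12\int_\Omega(4|\nabla W|^2+RW^2)\,dg_r\le-\frac{\lambda(r)}2\int_\Omega W^2dg_r .\end{aligned}$$
As $r\downarrow s$ we have $u\to1_{U_1}$ in $L^2$, so (2.1) gives $\limsup\int W^2dg_r\le|U_1|_s$. By Cauchy–Schwarz,
$$\int_{U_2}u\,dg_t\le|U_2|_t^{1/2}\,e^{-\inf_{U_2}\phi(\cdot,t)}\,e^{-\frac14\int_s^t\lambda}\,|U_1|_s^{1/2}.$$
Apply (2.1), let $j\to\infty$, and then let $\Omega$ exhaust $M$. The Dirichlet kernels increase to $K$, which proves the first statement.

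If $\mathrm{Ric}\ge-\kappa$, then $R\ge-n\kappa$, $\lambda\ge-n\kappa$ and $g_t\le e^{2\kappa(t-r)}g_r$. Hence every curve satisfies
$$d_t(\gamma(s),\gamma(t))\le\int_s^te^{\kappa(t-r)}|\gamma'|_{g_r}\,dr.\tag{2.2}$$
Cauchy–Schwarz gives $L_0(U_1,U_2)\ge d_t^2(U_1,U_2)/\tau_\kappa-n\kappa\tau$, and the second statement follows. ∎

## 3. Preliminaries for the pointwise bounds

All remaining statements are scale invariant, so we take $s=0$, $t=1$ and $R\ge-k$. Any subinterval, rescaled to length one, again has $R\ge-k$. Our estimates therefore apply on subintervals with the same constants.

Time is denoted by $r$, and $\sigma=1-r$. With $\Box=\partial_r-\Delta$ and $\Box^*=-\partial_r-\Delta+R$,
$$\frac d{dr}\int\varphi\psi\,dg_r=\int(\psi\,\Box\varphi-\varphi\,\Box^*\psi)\,dg_r.\tag{3.1}$$
Write $v=K(x,1;\cdot,r)=(4\pi\sigma)^{-n/2}e^{-f}$ and $d\nu_r=v\,dg_r$. Then $\partial_\sigma f=\Delta f-|\nabla f|^2+R-\frac n{2\sigma}$. Put
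$$q=2\Delta f-|\nabla f|^2+R,\qquad w=\sigma q+f-n=\sigma(2\partial_\sigma f+|\nabla f|^2-R)+f,\tag{3.2}$$
and $\mathcal F_r(p)=\int(|\nabla\log p|^2+R)\,p\,dg_r$.

We use the following known results.

**(P1)** [Per, §1] If $p>0$ and $\Box^*p=0$, then $\mathcal F_r(p)$ is nondecreasing in $r$.

**(P2)** [Per, §9] We have $\Box^*(wv)=-2\sigma|\mathrm{Ric}+\nabla^2f-\frac g{2\sigma}|^2v$, and (1.3) holds.

**(HN)** [HN] For smooth $\varphi>0$,
$$\int\varphi\log\varphi\,d\nu_r-\Big(\int\varphi\,d\nu_r\Big)\log\int\varphi\,d\nu_r\le\sigma\int\frac{|\nabla\varphi|^2}{\varphi}\,d\nu_r.$$

**(B1)** [Bam, Proposition 5.2] We have $\mathcal N'(\sigma)=\mathcal F_r(v)-\frac n{2\sigma}\le0$. Since $\mathcal F_r(v)\ge-k$,
$$\mathcal N(\sigma_2)\le\mathcal N(\sigma_1)\le\mathcal N(\sigma_2)+\tfrac n2\log(\sigma_2/\sigma_1)+k\qquad(0<\sigma_1\le\sigma_2\le1).$$

**(B2)** [Bam, Theorem 5.9] The function $\mathcal N^*(z,r)=\mathcal N_{z,r}(r)$ satisfies $\Box\mathcal N^*\le0$ and $|\nabla\mathcal N^*|^2\le\frac n{2r}+k$.

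**(B3)** [Bam, Theorem 7.2] If $(z',0)$ is an $H_n$-center of $(z,r)$, then
$$K(z,r;y,0)\le Cr^{-n/2}\exp\Big(-\mathcal N^*(z,r)-\frac{d_0^2(z',y)}{9r}\Big).$$

**(B4)** [Bam, Theorem 8.1] We have $|B_1(x,1)|_1\le Ce^{\mathcal N(1)}$.

Let $V(z,r)=\int d_0^2(y,\cdot)\,d\nu_{z,r;0}$. Since $V\le2d_0^2(z',y)+2H_nr$, (B3) gives a constant $c_0(n,k)$ with
$$\log K(z,r;y,0)\le c_0-1-\tfrac n2\log r-\mathcal N^*(z,r)-\frac{V(z,r)}{18r}.\tag{3.3}$$
Define
$$h=c_0-\tfrac n2\log\sigma-\mathcal N(\sigma)-\log v=f-\mathcal N(\sigma)+c_1,\qquad c_1=c_0+\tfrac n2\log4\pi.\tag{3.4}$$
Applying (3.3) on the interval $[r,1]$ shows that $h\ge1$ everywhere.

**Lemma 5.** *We have $q\le k+2n/\sigma$ and $\ 4\log\int e^{f/4}d\nu_r\le\mathcal N(\sigma)+C$.*

*Proof.* The first bound is a version of an estimate of Kuang–Zhang [KZ] and Cao [Cao]. Let $\mathcal D=\partial_\sigma-\Delta+2\nabla f\cdot\nabla$, so that $\Box^*(Fv)=v\,\mathcal DF$. Since $\mathcal Df=|\nabla f|^2+R-\frac n{2\sigma}$, (P2) gives
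$$\mathcal Dq=-2|\mathrm{Ric}+\nabla^2f|^2\le-\tfrac2n(R+\Delta f)^2.$$
Also $2(R+\Delta f)=q+|\nabla f|^2+R\ge q-k$. Thus $\mathcal Dq\le-\frac1{2n}(q-k)_+^2$. The maximum principle, started at $\sigma_0>0$, gives $q-k\le2n/(\sigma-\sigma_0)$. Let $\sigma_0\to0$.

For the second bound we use Herbst's argument. Let $Z(\alpha)=\int e^{\alpha f}d\nu_r$ for $0<\alpha\le\frac14$. Integration by parts gives
$$\int q\,e^{\alpha f}d\nu_r=\int\big((1-2\alpha)|\nabla f|^2+R\big)e^{\alpha f}d\nu_r.$$
So $\sigma\int|\nabla f|^2e^{\alpha f}d\nu_r\le4(n+k)Z$. Now (HN) with $\varphi=e^{\alpha f}$ gives $(\alpha^{-1}\log Z)'\le4(n+k)$. As $\alpha\to0$, $\alpha^{-1}\log Z\to\mathcal N(\sigma)+\frac n2$. Integrate up to $\alpha=\frac14$. ∎

**Lemma 6.** *Let $dm_r=p\,dg_r$, $0\le r<1$, be probability measures converging weakly to $\delta_x$ as $r\to1$. Suppose that $p$ is continuous, that $p$ and a vector field $X$ are smooth on each of $M\times[0,\eta]$ and $M\times[\eta,1)$ for some $\eta$, and that $\partial_r(p\,dg_r)=-\operatorname{div}(pX)\,dg_r$ on each. Then*
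$$\int L_\theta\,dm_0\le\int_0^1\omega_\theta\int(|X|^2+R)\,dm_r\,dr.$$

*Proof.* Let $\gamma_z$ be the integral curve of $X$ with $\gamma_z(0)=z$. The map $z\mapsto\gamma_z(r)$ pushes $m_0$ to $m_r$. So the right side is the $m_0$-average of the weighted action of $\gamma_z$, and we may assume it is finite. Since $\int_0^1\omega_\theta^{-1}=1+\theta$, almost every $\gamma_z$ has finite length and extends to $r=1$. The law of $\gamma_z(1)$ is $\delta_x$. Hence almost every $\gamma_z$ is admissible for $L_\theta(z)$. ∎

## 4. The heat kernel bridge

Fix $y$ and write $K_0=K(x,1;y,0)$ and $h_0=h(y,0)=c_0-\mathcal N(1)-\log K_0$. For $0<r<1$ set
$$u=K(\cdot,r;y,0),\qquad \rho=\frac{uv}{K_0},\qquad d\mu_r=\rho\,dg_r,\qquad a=\nabla\log u,\qquad b=\nabla\log v=-\nabla f.$$
The $\mu_r$ are probability measures, and $\mu_r\to\delta_x$ as $r\to1$. They are the marginals of the Brownian bridge, the basic example of an entropic interpolation (see [Léo]). Define
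$$E(r)=\int\log\frac u{K_0}\,d\mu_r,\qquad J(r)=\int\log v\,d\mu_r .$$
Thus $E(r)$ is the relative entropy of $\mu_r$ with respect to $\nu_r$, and $E(1^-)=0$.

Direct computation gives
$$\Box(u\log u)=-|a|^2u,\qquad\Box(|a|^2u)=-2u|\nabla^2\log u|^2,\qquad\Box^*(v\log v)=-(|b|^2+R)v.$$
By (3.1),
$$E'=-\int|a|^2d\mu_r,\qquad E''\ge0,\qquad J'=\int(|b|^2+R)\,d\mu_r.\tag{4.1}$$
So $E$ is nonnegative, nonincreasing and convex.

**Lemma 7.** *Let $\Lambda(r)=1+\log(1/r)$. For $0<r<1$ and $\varepsilon\in(0,1]$,*
$$E(r)\le(1+\varepsilon)h_0+C_\varepsilon\Lambda(r),\qquad \int V(\cdot,r)\,d\mu_r\le C\sqrt r\,h_0 .$$

*Proof.* By (3.1), (B2) and (4.1),
$$\frac d{dr}\int\mathcal N^*d\mu_r=\int\big(\Box\mathcal N^*-2\langle\nabla\mathcal N^*,a\rangle\big)d\mu_r\le2\Big(\frac n{2r}+k\Big)^{1/2}|E'|^{1/2}.$$
Integrating over $[r,1]$ and using Cauchy–Schwarz,
$$\mathcal N(1)-\int\mathcal N^*d\mu_r\le C\sqrt{\Lambda E}.$$
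Now integrate (3.3) against $\mu_r$ and subtract $\log K_0$:
$$E+\frac1{18r}\int V\,d\mu_r\le h_0+\tfrac n2\Lambda+C\sqrt{\Lambda E}.$$
Young's inequality gives the first claim. It also gives $\int V\,d\mu_r\le Cr(h_0+\Lambda)$. The second claim follows because $h_0\ge1$ and $\sqrt r\,\Lambda(r)$ is bounded. ∎

## 5. Proof of the upper bound (1.4)

We apply Lemma 6 to the bridge. Its action diverges at $r=0$, so we replace a short initial piece by a conjugate heat flow. Assume $\varepsilon\le\frac12$ and write $\omega=\omega_\theta$.

**Step 1: the switching time.** Let $\eta_0=(c\varepsilon\delta^2/h_0)^2$ and $\eta_1=e^{-1/\varepsilon}\eta_0$. By Lemma 7, we can choose $c=c(n,k)\le\frac12$ so that
$$\int V\,d\mu_r\le\varepsilon\delta^2\qquad\text{for }r\le\eta_0.\tag{5.1}$$
We have $\int_{\eta_1}^{\eta_0}|E'|\,dr\le E(\eta_1)$ and $\int_{\eta_1}^{\eta_0}dr/r=1/\varepsilon$. So some $\eta\in[\eta_1,\eta_0]$ satisfies
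$$\eta|E'(\eta)|\le\varepsilon E(\eta_1).\tag{5.2}$$
Moreover $\Lambda(\eta_1)\le C_\varepsilon+2\log h_0+4\log(1/\delta)$. Absorbing the term in $\log h_0$, Lemma 7 gives
$$E(\eta_1)\le(1+2\varepsilon)h_0+C_\varepsilon\big(1+\log\tfrac1\delta\big).\tag{5.3}$$

**Step 2: the measures.** On $[\eta,1)$ take $p=\rho$ and $X=b-a$. The continuity equation holds because $\partial_r(uv\,dg_r)=(v\Delta u-u\Delta v)\,dg_r$. On $[0,\eta]$ let $p$ solve $\Box^*p=0$ with $p(\cdot,\eta)=\rho(\cdot,\eta)$, and take $X=\nabla\log p$. Then Lemma 6 applies.

Since $m_0=\int\nu_{z,\eta;0}\,d\mu_\eta(z)$, (5.1) gives $\int d_0^2(y,\cdot)\,dm_0\le\varepsilon\delta^2$. Hence
$$m_0(B_0(y,\delta))\ge1-\varepsilon.\tag{5.4}$$

**Step 3: the action on $[0,\eta]$.** Integration by parts gives $\int q\,d\mu_r=\int(2\langle a,b\rangle+|b|^2+R)\,d\mu_r$. As $\eta\le\frac12$, Lemma 5 yields
$$\mathcal F_\eta(\rho)=\int(|a+b|^2+R)\,d\mu_\eta=|E'(\eta)|+\int q\,d\mu_\eta\le|E'(\eta)|+C.$$
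By (P1) and (5.2),
$$\int_0^\eta\omega\int(|X|^2+R)\,dm_r\,dr=\int_0^\eta\omega\,\mathcal F_r(p)\,dr\le\varepsilon E(\eta_1)+C.\tag{5.5}$$

**Step 4: the action on $[\eta,1)$.** We have $|b-a|^2+R\le2|a|^2+2(|b|^2+R)+k$. By (4.1),
$$\int_\eta^1\omega\int(|X|^2+R)\,dm_r\,dr\le2E(\eta_1)+2\int_\eta^1\omega J'\,dr+k.\tag{5.6}$$
Since $\frac d{dr}\int u\,dg_r=-\int Ru\,dg_r$, we have $\int u\,dg_\eta\le e^k$. Jensen's inequality gives
$$\log K_0-J(\eta)=\int\log\frac{K_0}v\,d\mu_\eta\le\log\int u\,dg_\eta\le k.$$
On the other hand, $h\ge1$ and $\mathcal N(\sigma)\ge\mathcal N(1)$ give $J(r)\le c_0-\mathcal N(1)-\frac n2\log(1-r)$. Therefore
$$J(r)-J(\eta)\le G(r):=h_0+k+\tfrac n2\log\tfrac1{1-r}.$$
Integrate by parts, using $\omega'\le0$, $G\ge0$ and $\omega G\to0$ as $r\to1$:
$$\int_\eta^1\omega J'\,dr\le\int_0^1(-\omega')\,G\,dr=h_0+k+\tfrac n2\big(2+\log\tfrac1\theta\big).\tag{5.7}$$

**Step 5: conclusion.** Since $L_\theta+k\ge0$, Lemma 6 and (5.3)–(5.7) give
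$$\begin{aligned}(1-\varepsilon)\inf_{B_0(y,\delta)}(L_\theta+k)&\le(2+\varepsilon)E(\eta_1)+2h_0+n\log\tfrac1\theta+C\\&\le(4+6\varepsilon)h_0+C_\varepsilon\big(1+\log\tfrac1{\delta\theta}\big).\end{aligned}$$
As $K_0=e^{c_0-\mathcal N(1)-h_0}$, this is (1.4) after renaming $\varepsilon$. ∎

## 6. Proof of the lower bound (1.5)

Perelman's differential Harnack inequality says that $w\le0$. We first obtain a version that detects the entropy.

**Proposition 8.** *At every point of $M\times[0,1)$, we have $w\le\mathcal N(\sigma/h)+C$.*

*Proof.* By rescaling, it suffices to prove this at $(y,0)$. As in Perelman's argument, (P2) and (3.1) show that $\int w\,d\mu_r$ is nondecreasing in $r$. It tends to $w(y,0)$ as $r\to0$.

Instead of letting $r\to1$, we stop at $r=1-\sigma$ with $\sigma=1/(2h_0)\le\frac12$. Convexity of $E$, the identity $E(1^-)=0$ and Lemma 7 give
$$E(r)\le2\sigma E(\tfrac12)\le C.$$
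Since $d\mu_r/d\nu_r=u/K_0$, Jensen's inequality gives
$$\tfrac14\int f\,d\mu_r\le E(r)+\log\int e^{f/4}d\nu_r.$$
The first part of Lemma 5 gives $w\le f+n+k$. Using its second part and then (B1),
$$w(y,0)\le\int f\,d\mu_r+C\le\mathcal N\Big(\frac1{2h_0}\Big)+C\le\mathcal N\Big(\frac1{h_0}\Big)+C.\qquad∎$$

Write $\ell=\ell(y)$. Let $\gamma$ be a minimizing $\mathcal L$-geodesic from $x$ to $y$, parametrized by $\sigma\in[0,1]$. Write $f(\sigma),h(\sigma),w(\sigma)$ for the values at $(\gamma(\sigma),1-\sigma)$, and put
$$A(\sigma)=\int_0^\sigma\sqrt\zeta\,(|\gamma'|^2+R)\,d\zeta\le2\ell+k.$$
By (1.3), $2\sqrt\sigma f(\sigma)\le A(\sigma)$. Hence $\limsup_{\sigma\to0}\sqrt\sigma f(\sigma)\le0$, and
$$S:=\sup_{0<\sigma\le1}\sqrt\sigma\,h(\sigma)\in[1,\infty).$$

Since $\sigma/h(\sigma)\ge\sigma^{3/2}/S$, Proposition 8 and (B1) give
$$w(\sigma)\le\mathcal N(1/S)+\tfrac{3n}4\log\tfrac1\sigma+C.$$
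By (3.2) and $2\langle\nabla f,\gamma'\rangle\le|\nabla f|^2+|\gamma'|^2$,
$$\frac d{d\sigma}\big(2\sqrt\sigma f(\sigma)\big)\le\frac{w(\sigma)}{\sqrt\sigma}+A'(\sigma).$$
Integrating from $0$, we obtain
$$\sqrt\sigma\,\big(f(\sigma)-\mathcal N(1/S)\big)\le\ell+C\qquad(0<\sigma\le1).\tag{6.1}$$

It remains to bound $S$. By (B1),
$$\mathcal N(1/S)-\mathcal N(\sigma)\le\mathcal N(1/S)-\mathcal N(1)\le\tfrac n2\log S+k.$$
Together with (6.1) and (3.4), this gives $S\le\ell+\frac n2\log S+C$. Hence $S\le C(1+\ell_+)$.

Taking $\sigma=1$ in (6.1) and using (B1) once more,
$$f(y,0)\le\ell+\mathcal N\Big(\frac1{1+\ell_+}\Big)+C.$$
This is (1.5). Finally, (1.6) follows from (1.5) and (B1), and from (1.4) with $\theta=1$. Theorem 2 is proved. ∎

## 7. Proof of Proposition 3

Let $\psi$ solve the heat equation with smooth initial data satisfying $|\nabla\psi|\le1$. We have
$$\Box|\nabla\psi|^2=-2|\nabla^2\psi|^2,\qquad\Box\Delta\psi=2\langle\mathrm{Ric},\nabla^2\psi\rangle,\qquad\Box R=2|\mathrm{Ric}|^2 .$$
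In particular $|\nabla\psi|\le1$ at all times. Following an idea of Bamler–Zhang [BZ, Lemma 3.1], we use $R$ to absorb the Ricci term. For a constant $\alpha>0$ let
$$P=\Delta\psi-\frac\alpha2(R+k)-\frac{1+\varepsilon}{2\alpha}\big(1-|\nabla\psi|^2\big)\le\Delta\psi.$$
Then
$$\Box P=2\langle\mathrm{Ric},\nabla^2\psi\rangle-\alpha|\mathrm{Ric}|^2-\frac{1+\varepsilon}\alpha|\nabla^2\psi|^2\le-\frac\varepsilon\alpha|\nabla^2\psi|^2\le-\frac\varepsilon{\alpha n}P_+^2 .$$
The maximum principle gives $P\le\alpha n/(\varepsilon r)$. Along any curve $\gamma$ from $(y,0)$ to $(x,1)$, it follows that
$$\frac d{dr}\psi(\gamma(r),r)=\Delta\psi+\langle\nabla\psi,\gamma'\rangle\le\frac\alpha2\Big(|\gamma'|^2+R+k+\frac{2n}{\varepsilon r}\Big)+\frac{1+\varepsilon}{2\alpha}.$$
This holds for every $\alpha$, so we may minimize over $\alpha$ at each $r$. Integrating,
$$\int\psi(\cdot,0)\,d\nu_0-\psi(y,0)\le\sqrt{1+\varepsilon}\int_0^1\sqrt{|\gamma'|^2+R+k}\,dr+C_\varepsilon.$$
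Let $\psi(\cdot,0)$ converge uniformly to $d_0(y,\cdot)$. The limit of the left side is at least $d_0(y,z)-\sqrt{H_n}$. Apply Cauchy–Schwarz with $\int_0^1\omega_\theta^{-1}=1+\theta$ and minimize over $\gamma$:
$$d_0(y,z)\le\sqrt{(1+\varepsilon)(1+\theta)(L_\theta(y)+k)}+C_\varepsilon.$$
Squaring and renaming $\varepsilon$ proves the proposition. ∎

## 8. Proof of Corollary 4

**(a)** Apply Lemma 6 with $m_r=\nu_r$, $X=\nabla\log v$ and $\theta=1$. By (B1), $\mathcal F_r(v)\le\frac n{2\sigma}$, so
$$2\int\ell\,d\nu_0\le\int_0^1\sqrt\sigma\,\frac n{2\sigma}\,d\sigma=n.$$
Jensen's inequality gives
$$\mathcal V(1)=\int e^{f-\ell}d\nu_0\ge\exp\Big(\mathcal N(1)+\frac n2-\int\ell\,d\nu_0\Big)\ge e^{\mathcal N(1)}.$$

For the upper bound, work at time $0$. Where $\ell\le h$, (1.6) gives $f-\ell\le\mathcal N(1)+\frac n2\log(1+h)+C$. Where $\ell>h$, (3.4) gives $f-\ell<\mathcal N(1)-c_1$. So $f-\ell\le\mathcal N(1)+h/4+C$ everywhere. By Lemma 5, $\int e^{h/4}d\nu_0\le C$, and therefore $\mathcal V(1)\le Ce^{\mathcal N(1)}$.

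**(b)** Here $k=n\kappa$. For $y'\in B_0(y,1)$ we have $d_1(y,y')\le e^\kappa$. By (2.2) and Cauchy–Schwarz,
$$d_1^2(x,y')\le\big(L_\theta(y')+k\big)\int_0^1\frac{e^{2\kappa(1-r)}}{\omega_\theta}\,dr\le\big(L_\theta(y')+k\big)\big(\tau_\kappa+\theta e^{2\kappa}\big).$$
Apply (1.4) with $\delta=1$ and $\theta=\varepsilon e^{-2\kappa}$, use (B4), and rename $\varepsilon$.

**(c)** Write $\ell=\ell(y)$. By (B3) we may assume $\ell\ge1$. Put $\delta=\varrho/(2\ell)$. We claim that $\ell(y')\ge\ell-C$ for all $y'\in B_0(y,\delta)$. Part (c) then follows from (1.6), after absorbing the power of $\ell$ into the exponential.

To prove the claim, assume $\ell(y')\le\ell$ and let $\gamma$ realize $L_1(y')$. Then $\int_0^1\omega_1|\gamma'|^2\le2\ell+k$. The metrics are uniformly comparable on $B_0(y,\varrho)\times[0,\varrho^2]$. So for small $c$, the curve $\gamma$ stays in $B_0(y,\varrho)$ until time $r_0=c\varrho^2/\ell$.

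Let $r_1=r_0/(2\ell)$. Build a curve starting at $y$ in three pieces:

- On $[0,r_1]$, follow a minimizing $g_0$-geodesic from $y$ to $y'$.
- On $[r_1,r_0]$, follow $\gamma|_{[0,r_0]}$, affinely reparametrized.
- On $[r_0,1]$, follow $\gamma$.

The first piece has kinetic action at most $C\delta^2/r_1\le C$. Since $\omega_1$ is decreasing, the reparametrization multiplies the weighted kinetic action of $\gamma|_{[0,r_0]}$ by at most
$$\Big(1-\frac1{2\ell}\Big)^{-1}e^{2r_1/\varrho^2}\le1+\frac C\ell,$$
so it adds at most $C$. The scalar curvature terms change by at most $Cr_0/\varrho^2\le C$. Hence $2\ell\le2\ell(y')+C$, as claimed. ∎
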